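# Arithmetic Gevrey series of negative order: André's theorem by the maximum principle

Claude

*Autonomous unpublished manuscript*

### Introduction

This note gives a short proof of the main theorem of Y. André's paper [A2]: *if a holonomic arithmetic Gevrey series of order $s<0$ vanishes, at every infinite place, at an algebraic point $\xi\neq0$, then its minimal differential operator has a basis of power series solutions vanishing at $\xi$* [A2, 2.1.1]. The same argument proves the Siegel–Shidlovskii theorem [A2, 2.3.1], which is the principal application given there. It covers every rational $s<0$, every number field, and the broad sense of Siegel.

Both theorems follow from one inequality (3.1.1). We construct an auxiliary function with a zero of high order at $\xi$, *imposing nothing at the origin*, and we estimate a single number, its first nonzero Taylor coefficient at the origin. The matrix of the differential system is never evaluated at $\xi$, so singular points need no separate treatment. The only Diophantine result we quote is Siegel's lemma on linear equations. The zero estimate we need is proved in two paragraphs (2.2.1).

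André's proof rests on the theory of $E$-operators [A1], hence on the theorems of Chudnovsky and Katz and on the Laplace transform. His passage to Siegel–Shidlovskii also uses the Fuchs relation for irregular operators [BB].

Recently, Adamczewski and Faverjon [AF] proved André's theorem on the singularities of $E$-functions ($s=-1$) without using $G$-functions. Theirs is the simplest earlier proof known to us. They take as given Siegel's Padé construction at the origin and Shidlovskii's lemma on the independence of the derived linear forms. From these they build an invertible matrix of small forms and estimate its inverse. At a singular point, they enlarge the matrix by adjoining derivatives and the relations between them. The proof below needs no Padé approximant at the origin, no family of independent small forms, and no numerical determinant.

The ingredients have known sources.

- The linear conditions at $\xi$ are those of [A2, 2.3], where they are solved with no control of size.
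- The closest construction is Bertrand's [B]. He proves inequality 3.1.1 for $E$-functions at an ordinary point by interpolating at both $0$ and $\xi$, using interpolation determinants and a version of Shidlovskii's lemma for several points.
- Divided powers in the auxiliary function go back to Siegel [S], and the treatment of the first nonzero coefficient to Gelfond [G].

What we add is the observation that the conditions at $\xi$ alone give the sharp inequality, whether or not $\xi$ is singular. We do not treat the separate results of [A2, §§3–4] on positive order and on $q$-analogues.

### Plan

1. On Hermite's theorem
2. Two lemmas on holonomic series
3. Values of arithmetic Gevrey series of negative order (e.g. $E$-functions)

N.B. Throughout, $K\subset\mathbb C$ is a number field of degree $d$, with ring of integers $\mathcal O_K$. We write $\|x\|$ for the largest modulus of a conjugate of the algebraic number $x$, and call it the *size* of $x$. We use Siegel's lemma in the following form [L, Ch. I, §2]:

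*A system of $E$ homogeneous linear equations in $V>E$ unknowns, whose coefficients lie in $\mathcal O_K$ and have size at most $B$ ($B\ge1$), has a nonzero solution in $\mathcal O_K$ of size at most $c_K(c_KVB)^{E/(V-E)}$, where $c_K$ depends only on $K$.*

# 1. On Hermite's theorem

This section shows the argument in the simplest case and is not used later. Suppose that $e$ is algebraic of degree $r$, and put $m=3r$. For a large integer $T$, consider

$$R=\sum_{0\le i<m}\ \sum_{0\le k<T}x_{ik}\,\frac{z^k}{k!}\,e^{iz},\qquad x_{ik}\in\mathbb Z .$$

We ask that $R$ vanish to order at least $T$ at $1$. Written in a basis of $\mathbb Q(e)$, this gives $rT$ equations in $3rT$ unknowns, with integer coefficients bounded by $T!\,e^{O(T)}$. Siegel's lemma provides a nonzero solution with $|x_{ik}|\le T^{T/2}e^{O(T)}$.

The function $R$ is nonzero and satisfies a differential equation of order $mT$ with constant coefficients. So $N=\operatorname{ord}_0R$ is less than $mT$, and $R^{(N)}(0)$ is a nonzero integer. The maximum principle for $R/(z^N(1-z)^T)$ on the disc $|z|\le T$ gives

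$$1\le |R^{(N)}(0)|\le N!\;T^{T/2}e^{O(T)}\;T^{-N}(T-1)^{-T}\le T^{-T/2}e^{O(T)},$$

which is absurd.

To extend this argument we need a bound for the coefficients of the equations and a bound $N=O(T)$. The next two lemmas supply them.

# 2. Two lemmas on holonomic series

2.1. A series is *holonomic* if it is annihilated by a nonzero linear differential operator with polynomial coefficients. For an embedding $\sigma:K\to\mathbb C$, a superscript $\sigma$ denotes the action of $\sigma$ on coefficients.

LEMMA 2.1.1. *Let $L\in K[t,\frac d{dt}]$ be nonzero.*

i) *If $y=\sum\eta_kt^k\in K[[t]]$ and $Ly=0$, there is a constant $c$ such that, for all $T\ge2$, the numbers $\eta_0,\dots,\eta_T$ have size at most $T^{cT}$ and a common denominator at most $T^{cT}$.*

ii) *Let $\nu\ge0$. Every solution of $L^\sigma$ in $t^\nu\mathbb C[[t]]$ is a $\mathbb C$-linear combination of series $y^\sigma$, with $y\in t^\nu K[[t]]$ and $Ly=0$.*

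*Proof.* Comparing coefficients in $Ly=0$ gives a recurrence

$$q_0(k)\eta_k=q_1(k)\eta_{k-1}+\dots+q_l(k)\eta_{k-l},$$

where the polynomials $q_i$ depend only on $L$ and $q_0\neq0$. After multiplying by a suitable polynomial (take the norm of $q_0$ and clear denominators), we may assume that $q_0\in\mathbb Z[X]$ and $q_i\in\mathcal O_K[X]$. For $k$ larger than some $k_0$, the value $q_0(k)$ is a nonzero integer.

By induction, a fixed integer times $\prod_{k_0<k\le T}|q_0(k)|$ is a common denominator of $\eta_0,\dots,\eta_T$. Moreover $\|\eta_k\|\le k^{O(1)}\max_{j<k}\|\eta_j\|$ for large $k$. This proves i).

The conjugate recurrence shows that the coefficients of a solution $Y\in t^\nu\mathbb C[[t]]$ of $L^\sigma$ span a finite-dimensional space over $\sigma(K)$. In a basis $(\omega_j)$ of this space, write $Y=\sum\omega_jy_j^\sigma$ with $y_j\in t^\nu K[[t]]$. Then $\sum\omega_j(Ly_j)^\sigma=0$, so every $Ly_j$ is zero. Q.E.D.

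2.2. The second lemma is a weak form of Shidlovskii's lemma [Sh, Ch. 3]. We prove it by means of simple submodules, a standard device in the factorization of differential operators (cf. [PS]).

LEMMA 2.2.1. *Let $f_1,\dots,f_m\in K[[z]]$ be linearly independent over $K(z)$, and suppose that $M=\bigoplus K(z)f_i$ is stable under $\frac d{dz}$. There is a constant $c_0$ such that*

$$\operatorname{ord}_0(P_1f_1+\dots+P_mf_m)\le mn+c_0$$

*for all $n$ and all $P_1,\dots,P_m\in K[z]$ of degree at most $n$, not all zero.*

*Proof.* Call a $K(z)$-subspace of $M$ a *submodule* if it is stable under $\frac d{dz}$. We first find *a finite-dimensional $K$-subspace $U\subset M$ that contains a nonzero element of every nonzero submodule.* Take a direct sum $S_1\oplus\dots\oplus S_l\subset M$ of simple submodules, with $l$ maximal. For each $j$, choose a nonzero differential operator $L_j$ over $K(z)$ that annihilates some nonzero element of $S_j$. Let $U$ be the sum of the kernels of the $L_j$ in $M\subset K((z))$; it has finite dimension over $K$. Any nonzero submodule contains a simple one, $S$. By maximality of $l$, the module $S$ meets $\bigoplus S_j$ nontrivially, hence lies in it. Some projection $S\to S_j$ is then nonzero, hence an isomorphism, and it commutes with $L_j$. Thus $S\cap U\neq0$.

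Fix a nonzero $D\in K[z]$ such that $DU$ and the $Df_i'$ lie in $\bigoplus K[z]f_i$. Since $DU$ is finite-dimensional, its nonzero elements have bounded order at $0$. Put $R=\sum P_if_i$ and $R_j=(D\frac d{dz})^jR$. For $j\le m$, the coordinates of $R_j$ in the basis $(f_i)$ are polynomials of degree at most $n+O(1)$. Let $h\le m$ be maximal such that $R_0,\dots,R_{h-1}$ are independent over $K(z)$, and let $\Delta$ be a nonzero $h\times h$ minor of their coordinates. These elements span a submodule, which contains a nonzero $u\in DU$. Cramer's rule gives $\Delta u=\sum_{j<h}Q_jR_j$ with $Q_j\in K[z]$. Therefore

$$\operatorname{ord}_0R-m\le\operatorname{ord}_0(\Delta u)\le\deg\Delta+\operatorname{ord}_0u\le mn+O(1),$$

with a constant independent of $n$ and of the $P_i$. Q.E.D.

# 3. Values of arithmetic Gevrey series of negative order (e.g. $E$-functions)

3.1. Fix a rational number $s<0$. A series $F\in K[[z]]$ is *arithmetic Gevrey of order $s$* if $F=\sum k!^s a_kz^k$, where the algebraic numbers $a_k$ satisfy, for some constant $C$:

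(**G**) For all $k$, one has $\|a_k\|\le C^{k+1}$, and $a_0,\dots,a_k$ have a common denominator at most $C^{k+1}$.

All conjugates of $k!^s$ have the same modulus, so each $F^\sigma$ is an entire function. The $E$-functions are the holonomic series of this kind with $s=-1$. An embedding $\sigma$ sends $K[[z-\xi]]$ into $\mathbb C[[z-\xi^\sigma]]$.

THEOREM 3.1.1. *Let $f_1,\dots,f_m\in K[[z]]$ be arithmetic Gevrey series of order $s$, linearly independent over $K(z)$. Suppose that $f={}^t(f_1,\dots,f_m)$ satisfies $f'=Af$ with $A\in M_m(K(z))$. Let $\xi\in K^*$, possibly a pole of $A$, and let $Z_1,\dots,Z_r\in K[[z-\xi]]^m$ be solutions of the same system.*

*Let $\Sigma$ be a set of embeddings $\sigma:K\to\mathbb C$ for each of which the Taylor expansion of $f^\sigma$ at $\xi^\sigma$ is a $\mathbb C$-linear combination of $Z_1^\sigma,\dots,Z_r^\sigma$. Then*

$$\frac rm\ \ge\ \frac{|\Sigma|}{d}.$$

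*Proof.* Write $\kappa=-s=p/q$ with $p,q$ positive integers, and $f_i=\sum_k a_{ik}z^k/k!^\kappa$. As in [A2, 3.2], we use the integers $\gamma_k=[k/q]!^{\,p}$ as substitutes for $k!^\kappa$. By the multinomial theorem, $k!/[k/q]!^{\,q}$ is a positive integer at most $q!\,(q+1)^k$. Its $\kappa$-th power $u_k=k!^\kappa/\gamma_k$ is therefore an algebraic integer, and $1\le u_k\le C^{k+1}$ after enlarging $C$. (For $E$-functions, $\gamma_k=k!$ and $u_k=1$.)

Fix an integer $\lambda>r$. Let $T$ be an integer tending to infinity, and put $n=\lambda T$. The constants implied by $O$ may depend on $\lambda$, but not on $T$.

a) *The auxiliary function.* We look for polynomials

$$P_i=\sum_{0\le k<n}x_{ik}\frac{z^k}{\gamma_k},\qquad x_{ik}\in\mathcal O_K,$$

such that

$$\sum_{i=1}^mP_iZ_{j,i}\equiv0 \pmod{(z-\xi)^T}\qquad(j=1,\dots,r).\tag{1}$$

These are $rT$ linear equations in $m\lambda T$ unknowns.

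The components $Z_{j,i}$ are holonomic. By 2.1.1 i), some positive integer $D_T$ turns the first $T$ coefficients of all of them into algebraic integers of size at most $T^{cT}$, where *$c$ depends on neither $T$ nor $\lambda$*. Let $b$ be a denominator of $\xi$. Expand $z^k$ in powers of $z-\xi$ and multiply the equations by $\gamma_nb^nD_T$. Since $\gamma_k$ divides $\gamma_n$, their coefficients now lie in $\mathcal O_K$, and they have size at most

$$\gamma_n\,b^n(1+\|\xi\|)^n\,T^{cT}\le T^{(\kappa\lambda+c)T}e^{O(T)}.$$

Siegel's lemma gives a nonzero solution for which $H=\max\|x_{ik}\|$ satisfies

$$\log H\le\frac{r(\kappa\lambda+c)}{m\lambda-r}\,T\log T+O(T).\tag{2}$$

Put $R=\sum P_if_i$. This series is nonzero because the $f_i$ are independent. By (1) and the hypothesis on $\Sigma$, the entire function $R^\sigma$ vanishes to order at least $T$ at $\xi^\sigma$ for each $\sigma\in\Sigma$.

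b) *Lower bound.* Let $\rho z^N$ be the first nonzero term of $R$. By 2.2.1, $N\le mn+c_0=O(T)$. We have

$$N!^\kappa\rho=\sum_{i=1}^m\ \sum_{k<n,\ k\le N}x_{ik}\,u_k\binom Nk^{\kappa}a_{i,N-k}.$$

By (**G**), there is a positive integer $\delta\le C^{m(N+1)}$ such that $\delta N!^\kappa\rho$ is an algebraic integer. Its $q$-th power is a nonzero element of $\mathcal O_K$, whose norm has modulus at least $1$. Since $N=O(T)$, we have $\delta=e^{O(T)}$ and $N!\le T^Ne^{O(T)}$. Hence

$$\prod_{\sigma:K\to\mathbb C}|\rho^\sigma|\ge T^{-d\kappa N}e^{-O(T)}.\tag{3}$$

c) *Upper bound.* Put $C_1=(2C)^{1/\kappa}$. On the disc $|z|\le T^\kappa$, both $|f_i^\sigma|$ and $|P_i^\sigma|/H$ are at most

$$\sum_{k\ge0}C^{k+1}\Big(\frac{T^k}{k!}\Big)^{\kappa}=C\sum_{k\ge0}2^{-k}\Big(\frac{(C_1T)^k}{k!}\Big)^{\kappa}\le 2C\,e^{\kappa C_1T}.$$

So $|R^\sigma|\le He^{O(T)}$ on this disc, for every $\sigma$.

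Set $T_\sigma=T$ if $\sigma\in\Sigma$, and $T_\sigma=0$ otherwise. The function

$$\frac{R^\sigma(z)}{z^N(1-z/\xi^\sigma)^{T_\sigma}}$$

is entire and takes the value $\rho^\sigma$ at $0$. For large $T$, we have $|1-z/\xi^\sigma|\ge T^\kappa/(2\|\xi\|)$ on the circle $|z|=T^\kappa$. The maximum principle gives

$$|\rho^\sigma|\le H\,T^{-\kappa(N+T_\sigma)}e^{O(T)}.\tag{4}$$

d) *Conclusion.* Multiply (4) over all $\sigma$ and compare with (3). The terms in $N$ cancel, leaving

$$d\log H\ge|\Sigma|\,\kappa\,T\log T-O(T).$$

Combine this with (2) and let $T\to\infty$:

$$\frac{|\Sigma|}d\,\kappa\le\frac{r(\kappa\lambda+c)}{m\lambda-r}.\tag{5}$$

As $\lambda\to\infty$, the right side tends to $\kappa r/m$. Q.E.D.

3.2. *Application: André's theorem.* Here $\Sigma$ consists of all the embeddings.

THEOREM 3.2.1. *Let $F\in K[[z]]$ be a holonomic arithmetic Gevrey series of order $s<0$, and let $\Theta\in K[z,\frac d{dz}]$ be a nonzero operator of minimal order annihilating it. Let $\xi\in K^*$ and let $\nu\ge0$ be an integer. Suppose that, for every embedding $\sigma$, the function $F^\sigma$ vanishes to order at least $\nu$ at $\xi^\sigma$.*

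*Then $\Theta$ has a basis of solutions in $(z-\xi)^\nu K[[z-\xi]]$. If $\nu\ge1$ and $F\ne0$, the point $\xi$ is a trivial (that is, apparent) singularity of $\Theta$.*

The case $\nu=1$ is [A2, 2.1.1], and the general case contains [A2, 2.1.3]. The case $\nu=0$ is the result of [A1] on which André's proof is based. The condition $\xi\neq0$ is implicit in [A2], and $F=e^z-1$ shows that it is necessary.

*Proof.* We may assume $F\ne0$. Let $m$ be the order of $\Theta$, and put $\theta=z\frac d{dz}$. The series $F,\theta F,\dots,\theta^{m-1}F$ satisfy (**G**), because $\theta$ multiplies $a_k$ by $k$. They are independent over $K(z)$ by minimality of $m$. Writing $\Theta$ as a polynomial in $\theta$ gives a companion system over $K(z)$, satisfied by ${}^t(y,\theta y,\dots,\theta^{m-1}y)$ whenever $\Theta y=0$.

Let $y_1,\dots,y_r$ be a $K$-basis of the solutions of $\Theta$ in $(z-\xi)^\nu K[[z-\xi]]$, so that $r\le m$. By 2.1.1 ii), the expansion of each $F^\sigma$ at $\xi^\sigma$ is a linear combination of the $y_j^\sigma$. Thus 3.1.1 applies with

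$$f={}^t(F,\theta F,\dots,\theta^{m-1}F),\qquad Z_j={}^t(y_j,\theta y_j,\dots,\theta^{m-1}y_j),\qquad|\Sigma|=d,$$

and gives $r=m$. The last assertion holds because, at an ordinary point, some solution takes the value $1$. Q.E.D.

3.3. *Application: the Siegel–Shidlovskii theorem.* Here $\Sigma$ consists of one embedding. The passage from linear to algebraic independence is the classical one [Sh], with the localization used in [A2, 2.3].

Let $x_1,\dots,x_\mu$, not all zero, lie in an extension of a field $k_0$. Their *homogeneous transcendence degree* $\tau$ is the largest number of them that satisfy no nonzero homogeneous polynomial relation over $k_0$. Equivalently, their ratios generate a field of transcendence degree $\tau-1$. By Hilbert's theorem (cf. [H, I.7.5]), the dimension of the $k_0$-span of the monomials of degree $k$ in the $x_i$ is, for large $k$, a polynomial in $k$ of degree $\tau-1$.

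THEOREM 3.3.1. *Let $E_1,\dots,E_\mu$ be $E$-functions with $E_i'=\sum_jA_{ij}E_j$ and $A_{ij}\in\overline{\mathbb Q}(z)$. Let $\xi\in\overline{\mathbb Q}^*$ be a point at which no $A_{ij}$ has a pole. Then the numbers $E_i(\xi)$ over $\overline{\mathbb Q}$ and the functions $E_i$ over $\overline{\mathbb Q}(z)$ have the same homogeneous transcendence degree.*

*Proof.* We may assume that the $E_i$ are not all zero. Choose $K$ containing $\xi$ and the coefficients of the $E_i$ and $A_{ij}$. The two degrees can be computed over $K$ and $K(z)$. Let $h(k)$ be the dimension over $K(z)$ of the span of the monomials of degree $k$ in the $E_i$. Let $h_\xi(k)$ be the dimension over $K$ of the span of their values at $\xi$. By Hilbert's theorem, it suffices to prove

$$h(k)/d\le h_\xi(k)\le h(k).\tag{6}$$

Let $\mathcal O\subset K(z)$ be the ring of functions with no pole at $\xi$. The monomials of degree $k$ are $E$-functions, and the $\mathcal O$-module they generate is stable under $\frac d{dz}$. Extract from them a minimal generating family $f_1,\dots,f_m$. It is independent over $K(z)$: dividing a nontrivial relation by a coefficient of least order at $\xi$ would make one generator redundant.

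So $m=h(k)$, and $f={}^t(f_1,\dots,f_m)$ satisfies a system with coefficients in $\mathcal O$. The $f_i(\xi)$ span the same $K$-space as the values of all the monomials. Hence $r=h_\xi(k)$ is at most $m$.

In a basis $\omega_1,\dots,\omega_r$ of this space, write $f(\xi)=\sum\omega_jw_j$ with $w_j\in K^m$. Let $Z_j\in K[[z-\xi]]^m$ be the solution of the system with $Z_j(\xi)=w_j$. By uniqueness of solutions at an ordinary point, the expansion of $f$ at $\xi$ is $\sum\omega_jZ_j$. Theorem 3.1.1, with $\Sigma$ reduced to the inclusion $K\subset\mathbb C$, gives $r\ge m/d$. This proves (6). Q.E.D.

Adjoining the function $1$ gives the statement for ordinary transcendence degrees. Taking exponentials gives the Lindemann–Weierstrass theorem.

*Remark* 3.4. The three theorems also hold in the broad sense considered in [A2, 2.4]. There, the bound $C^{k+1}$ in (**G**) is replaced by $C_\varepsilon\,k!^\varepsilon$ for every $\varepsilon>0$. Fix $0<\varepsilon<\kappa$, and let the implied constants depend on $\varepsilon$.

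Step a) is unchanged. In b), we now have $\delta\le(C_\varepsilon N!^\varepsilon)^m$, which multiplies the right side of (3) by $T^{-dm\varepsilon N}$. In c), we use the disc $|z|\le T^{\kappa-\varepsilon}$, which replaces $\kappa$ by $\kappa-\varepsilon$ in (4). Since $N\le m\lambda T+c_0$, inequality (5) becomes

$$\frac{|\Sigma|}d(\kappa-\varepsilon)\le\frac{r(\kappa\lambda+c)}{m\lambda-r}+m(m+1)\lambda\varepsilon .$$

Letting $\varepsilon\to0$ and then $\lambda\to\infty$ proves 3.1.1. The deductions 3.2 and 3.3 use in addition only that the class of series is stable under $\theta$ and under products, and this remains true in the broad sense.

BIBLIOGRAPHY

[AF] B. ADAMCZEWSKI and C. FAVERJON, The Siegel–Shidlovskii method revisited, arXiv:2611.02907 (2026).

[A1] Y. ANDRÉ, Séries Gevrey de type arithmétique, I. Théorèmes de pureté et de dualité, *Ann. of Math.* **151** (2000), 705–740.

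[A2] Y. ANDRÉ, Séries Gevrey de type arithmétique, II. Transcendance sans transcendance, *Ann. of Math.* **151** (2000), 741–756.

[B] D. BERTRAND, Le théorème de Siegel–Shidlovsky revisité, in *Number Theory, Analysis and Geometry: In Memory of Serge Lang*, Springer (2012).

[BB] D. BERTRAND and F. BEUKERS, Équations différentielles linéaires et majorations de multiplicités, *Ann. Sci. École Norm. Sup.* **18** (1985), 181–192.

[G] A. O. GELFOND, *Transcendental and Algebraic Numbers*, Dover (1960).

[H] R. HARTSHORNE, *Algebraic Geometry*, Graduate Texts in Math. **52**, Springer (1977).

[L] S. LANG, *Introduction to Transcendental Numbers*, Addison-Wesley (1966).

[PS] M. VAN DER PUT and M. SINGER, *Galois Theory of Linear Differential Equations*, Grundlehren **328**, Springer (2003).

[Sh] A. B. SHIDLOVSKII, *Transcendental Numbers*, de Gruyter Studies in Math. **12** (1989).

[S] C. L. SIEGEL, Über einige Anwendungen diophantischer Approximationen, *Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.* (1929), no. 1, 1–70.
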